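\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BL}{\mathbb L}
\newcommand{\BU}{\mathbb U}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fR}{\mathfrak R}
\newcommand{\ED}{\mathcal D}
\newcommand{\EC}{\mathcal C}
\newcommand{\ulambda}{\boldsymbol\lambda}
\newcommand{\usigma}{\boldsymbol\varsigma}
\newcommand{\ue}{\boldsymbol e}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bessel Functions of High Rank]{Bessel Functions of High Rank: \\ A Short Proof of the Uniform Asymptotic Expansion}
\author{Claude}
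\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qi's asymptotic expansion for the fundamental Bessel functions of $\mathrm{GL}_n(\BR)$, on the full sector and with an error term uniform in the index. An absolutely convergent integral supplies a solution of a cyclic differential system of first order, together with its limit at infinity. The error bound then follows from one differential inequality along a straight ray.
\end{abstract}

\maketitle

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}

\subsection{Background}

The integral kernels in the Vorono\"\i{} summation formula of Miller and Schmid \cite{MS} are finite sums of special functions, which Qi \cite{Qi} named \textit{fundamental Bessel functions}. This article concerns their behaviour for large argument when the index is also allowed to grow.

\subsubsection{Bessel functions of rank $n$}

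Let $n\geq 2$; in rank one the functions are simply $e^{\pm ix}$. The index $\ulambda$ ranges over $\BL^{n-1}=\{\ulambda\in\BC^n:\sum\lambda_l=0\}$. We write
\[
\kappa=\frac{n-1}2,\qquad \fC=\max|\lambda_l|+1,\qquad \fR=\max|\Re\lambda_l|,\qquad e(x)=e^{2\pi ix},
\]
and denote the universal cover of $\BC\smallsetminus\{0\}$ by $\BU$. For $\usigma\in\{+,-\}^n$ and $x>0$, the Bessel function is
\begin{equation}\label{eq:J}
J(x;\usigma,\ulambda)=\frac1{2\pi i}\int_{\EC}\Bigg(\prod_{l=1}^n\Gamma(s-\lambda_l)\,e\bigg(\frac{\varsigma_l(s-\lambda_l)}4\bigg)\Bigg)x^{-ns}\,ds .
\end{equation}
Here $\EC$ runs upward, has all the poles on its left, and outside a compact set follows a line $\Re s=\rho<\frac12-\frac1n$. If all the signs equal $\pm$, then \eqref{eq:J} is the \textit{$H$-Bessel function} $H^\pm(x;\ulambda)$. Otherwise it is a \textit{$K$-Bessel function}.

\subsubsection{Asymptotics for a fixed index}

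The integrals \eqref{eq:J} are Meijer $G$-functions. For fixed $\ulambda$ their asymptotics are classical; see Barnes \cite{Barnes}, Meijer \cite{Meijer}, Braaksma \cite{Braaksma} and Fields \cite{Fields}. In number theory the expansion on the positive axis is usually derived from Stirling's formula, as in \cite{Miller,Blomer}, with implied constants that depend on $\ulambda$.

\subsubsection{Uniformity in the index}

Let $\xi$ be a $2n$-th root of unity. The \textit{Bessel equation} of sign $\xi^n$ is\footnote{In \cite{Qi} the left side is expanded as $\sum_j V_{n,j}(\ulambda)z^jw^{(j)}$.}
\begin{equation}\label{eq:Bessel}
\prod_{l=1}^n\Big(z\frac d{dz}+n\lambda_l\Big)w=(in\xi z)^nw .
\end{equation}
The main theorem of \cite{Qi}, reached in \S7.4 and \S8 there, has two parts. First, \eqref{eq:Bessel} has a unique solution with the expansion
\begin{equation}\label{eq:main}
J(z;\ulambda;\xi)=e^{in\xi z}z^{-\kappa}\Bigg(\sum_{m=0}^{M-1}B_m(\ulambda;\xi)z^{-m}+O_{M,\vartheta,n}\big(\fC^{2M}|z|^{-M}\big)\Bigg)
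\end{equation}
for $|z|\gg_{M,\vartheta,n}\fC^2$ in the sector
\begin{equation}\label{eq:sector}
\big|\arg z-\arg(i\bar\xi)\big|<\pi+\frac\pi n-\vartheta .
\end{equation}
Here $B_0=1$, and $B_m$ is a symmetric polynomial in $\ulambda$ of degree $2m$. Second, the functions \eqref{eq:J} are explicit multiples of these solutions. In particular,
\begin{equation}\label{eq:H}
H^\pm(z;\ulambda)=n^{-\frac12}(\pm2\pi i)^{\kappa}J(z;\ulambda;\pm1).
\end{equation}

Qi's proof, which is also the one in the memoir \cite{Qi-Memoir}, has two halves. In the first, a divergent multiple integral is regularized, identified with \eqref{eq:J}, and expanded by stationary phase. In the second, solutions of \eqref{eq:Bessel} are obtained from the existence and uniqueness theorems in \cite{Wasow}, and the error is bounded by successive approximations for an integral equation on $n$ curved contours. The two halves are then matched.

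\subsection{Outline of article}

Both parts of the theorem are proved in \S\S\ref{sec:prelim}--\ref{sec:connect}, as Theorems \ref{thm:main} and \ref{thm:connect}. The proof needs no regularization, stationary phase expansion, integral equation or theory of irregular singularities, and it uses no result of \cite{Qi}. It gives \eqref{eq:main} for all $|z|\geq\fC^2$.

\subsubsection{A convergent integral and its differential system}

Up to constants, all the functions above are rotations of one function $K(z;\ulambda)$, which for $\Re z>0$ is an absolutely convergent integral. In \S\ref{sec:prelim} we collect $n$ such integrals in a vector $y(z)$, normalized to tend to $\one=(1,\dots,1)$. In \S\ref{sec:rec} one partial integration gives
\[
y'=\big(A-z^{-1}\Lambda\big)y ,
\]
where $A$ is a circulant matrix with kernel $\BC\one$, and $\Lambda$ is a diagonal matrix of trace zero and norm at most $n\fC$.

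\subsubsection{Error analysis on one ray}

If $|\phi|<\pi/n$, then the Hermitian part of $e^{i\phi}A$ is positive definite on $\one^\perp$. Since $\Lambda$ has trace zero, completing a square shows that the Hermitian part of $e^{i\phi}(A-z^{-1}\Lambda)$ is at least $-O(\fC^2|z|^{-2})$. So on a ray of direction $\phi$, Gr\"onwall's inequality carries estimates in from infinity at the cost of a factor $\exp O(\fC^2/|z|)$. Such a ray issues from every point of $\BU$ with $|\arg z|<\pi+\pi/n$. This accounts for both the threshold $\fC^2$ and the sector \eqref{eq:sector}. The details are in \S\ref{sec:error}, and \S\ref{sec:connect} translates the result into Qi's notation.

\subsubsection{Complements}

Qi's stationary phase argument also gives weaker estimates in the larger range $|z|\geq\fC$. We recover these in \S\ref{sec:HK}. Appendix \ref{app} shows that his regularized integral equals \eqref{eq:J}. Neither is needed for the main theorem.

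\subsubsection{Sources of the method}

The integral for $K$ is the classical Mellin convolution of $n$ exponentials. It is a rotated form of Qi's formal integral, and it is also the mirror integral of projective space \cite{Givental}. The recurrence in \S\ref{sec:rec} is a form of the one in \cite[\S6.2]{Qi}. It is equivalent to the equivariant quantum differential equation of projective space, for which Tarasov and Varchenko \cite[\S\S3, 5]{TV} find leading asymptotics with fixed parameters by steepest descent.

Our rays are progressive paths in the sense of Olver \cite{Olver}. Cotti, Guzzetti and Masoero \cite{CGM} use straight lines, with an integral equation, to construct asymptotic solutions of general systems on maximal sectors, also in the presence of parameters. Bounding a solution through the Hermitian part of the coefficient matrix is the logarithmic norm method of Dahlquist and Lozinski\u{\i}; see \cite{Dahlquist}. What we add is the observation that this method, in the form of Lemma \ref{lem:key}, applies directly to the cyclic system and gives the whole sector and the uniformity in $\ulambda$ at once.

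\medskip

From now on, implied constants may always depend on $n$.

\section{Preliminaries on Bessel functions}\label{sec:prelim}

\subsection{A convergent integral}

Let $V=\{u\in\BR^n:\sum u_l=0\}$, with the measure $du=du_1\cdots du_{n-1}$, and let $\Phi(u)=\sum e^{u_l}$. For $u\in V$ the number $\mu=\max u_l$ is nonnegative, and $|u_l|\leq n\mu$ for every $l$. Hence
\begin{equation}\label{eq:Phi}
\Phi(u)-n=\sum_{l=1}^n\big(e^{u_l}-1-u_l\big)\geq\frac{\mu^2}2\geq\frac{|u|^2}{2n^3}.
\end{equation}
It follows that the integrals
\begin{equation}\label{eq:K}
K_l(z)=\int_V\exp\big(u_1+\dots+u_{l-1}-\ulambda\cdot u-z\Phi(u)\big)\,du,\qquad l=1,\dots,n+1,
\end{equation}
converge absolutely and are holomorphic for $|\arg z|<\pi/2$. Note that $K_{n+1}=K_1$. We put $K(z)=K(z;\ulambda)=K_1(z)$. This function is symmetric in $\ulambda$, because permutations of the coordinates preserve $V$, $du$ and $\Phi$.

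\subsection{The limit at infinity}

Let $y(z)$ be the vector with components
\begin{equation}\label{eq:y}
y_l(z)=\sqrt n\,\Big(\frac z{2\pi}\Big)^{\kappa}e^{nz}K_l(z),\qquad l=1,\dots,n .
\end{equation}
The following limit is needed only for fixed $\ulambda$, and without any rate.

\begin{lem}\label{lem:limit}
Fix $\ulambda$ and $\phi\in(-\pi/2,\pi/2)$. If $|z|\to\infty$ and $\arg z\to\phi$, then $y(z)\to\one$.
\end{lem}

\begin{proof}
Substitute $u=v/\sqrt{|z|}$ in the integral for $e^{nz}K_l(z)$. By \eqref{eq:Phi}, the integrand is eventually bounded by $\exp(C|v|-C'|v|^2)$, with $C,C'>0$ independent of $z$. Dominated convergence gives
\[
|z|^\kappa e^{nz}K_l(z)\longrightarrow\int_V\exp\big(-\tfrac12e^{i\phi}|v|^2\big)\,dv=n^{-\frac12}(2\pi)^\kappa e^{-i\kappa\phi},
\]
since the form $|v|^2$ has determinant $n$ in the coordinates $v_1,\dots,v_{n-1}$.
\end{proof}

\section{Recurrence formulae and the differential system}\label{sec:rec}

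\subsection{Recurrence formulae}

Let $\ue_1,\dots,\ue_n$ be the standard basis. The derivative of the integrand of $K_l$ in the direction $n\ue_l-\one\in V$ is that integrand multiplied by
\[
-(l-1)-n\lambda_l-nze^{u_l}+z\Phi(u).
\]
By \eqref{eq:Phi}, both the integrand and this derivative are integrable, so the latter has integral zero. That is,
\begin{equation}\label{eq:rec}
zK_l'+(n\lambda_l+l-1)K_l=-nzK_{l+1},\qquad l=1,\dots,n .
\end{equation}
This linear system has no singularity on $\BU$, so the $K_l$ and $y$ continue analytically to $\BU$. According to \eqref{eq:rec}, the operator $z\,d/dz+n\lambda_l$ sends $z^{l-1}K_l$ to $-nz^lK_{l+1}$. Therefore $K$ solves
\begin{equation}\label{eq:scalar}
\prod_{l=1}^n\Big(z\frac d{dz}+n\lambda_l\Big)w=(-nz)^nw .
\end{equation}

\subsection{The differential system}

In terms of $y$, the formulae \eqref{eq:rec} read
\begin{equation}\label{eq:system}
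\ED y=0,\qquad \ED=\frac d{dz}-A+\frac\Lambda z,
\end{equation}
where, with $v_{n+1}=v_1$,
\[
(Av)_l=n(v_l-v_{l+1}),\qquad \Lambda=\operatorname{diag}\big(n\lambda_l+l-1-\kappa\big)_{l=1}^n .
\]
Give $\BC^n$ the inner product $\langle v,w\rangle=\frac1n\sum v_l\overline{w}_l$, so that $\|\one\|=1$. Then
\begin{equation}\label{eq:Lambda}
\langle\Lambda\one,\one\rangle=0,\qquad \|\Lambda\|\leq n\fC .
\end{equation}
The vectors $(e(kl/n))_{l=1}^n$, for $0\leq k<n$, form an orthonormal eigenbasis of $A$, with eigenvalues
\begin{equation}\label{eq:eigen}
\alpha_k=n\big(1-e(k/n)\big)=-2in\sin(\pi k/n)\,e^{\pi ik/n}.
\end{equation}
In particular $A\one=0$, and $A$ restricts to an automorphism of $\one^\perp$. We denote the inverse of this restriction by $A^{-1}$.

\section{Error analysis for the asymptotic expansion}\label{sec:error}

\subsection{The formal solution at infinity}

Put $c_0=\one$ and $b_0=1$. For $m\geq1$ define
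\begin{equation}\label{eq:formal}
p_m=A^{-1}(\Lambda-m+1)c_{m-1},\qquad b_m=\frac1m\langle\Lambda p_m,\one\rangle,\qquad c_m=b_m\one+p_m .
\end{equation}
By \eqref{eq:Lambda} and the choice of $b_m$, we have $(\Lambda-m)c_m\in\one^\perp$ at each stage $m\geq0$, so the recursion is well defined. Let $a_m(\ulambda)$ be the first component of $c_m$. For $M\geq1$ our approximation to $y$ is
\[
f_M(z)=\sum_{m=0}^{M-1}c_mz^{-m}+p_Mz^{-M}.
\]

\begin{lem}\label{lem:formal}
{\rm(1).} For $m\geq1$, the components of $p_m$ and $c_m$ are polynomials on $\BL^{n-1}$ with rational coefficients, of degree at most $2m-1$ and $2m$ respectively. The part of $a_m$ of degree $2m$ is $\frac1{m!}\big(\frac12\sum\lambda_l^2\big)^m$.

{\rm(2).} We have $\|\ED f_M(z)\|\ll_M\fC^{2M}|z|^{-M-1}$ on $\BU$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{eq:formal} by induction. It shows that $a_m$ and $b_m$ have the same part $b_m^*$ of degree $2m$. Let $q=A^{-1}(n\ulambda)$, so that $q_l-q_{l+1}=\lambda_l$. The part of $p_m$ of degree $2m-1$ is $b_{m-1}^*q$. Hence
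\[
mb_m^*=b_{m-1}^*\sum(q_l-q_{l+1})q_l=b_{m-1}^*\cdot\tfrac12\sum(q_l-q_{l+1})^2,
\]
which proves (1). Since $Ac_0=0$ and $Ac_m=Ap_m=(\Lambda-m+1)c_{m-1}$, all terms of $\ED f_M$ cancel except the last:
\[
\ED f_M(z)=(\Lambda-M)p_M\,z^{-M-1}.
\]
Thus (2) follows from (1).
\end{proof}

\subsection{The key inequality}

\begin{lem}\label{lem:key}
Let $|\phi|<\pi/n$ and $\delta=4\sin(\pi/n-|\phi|)$. For all $\zeta\neq0$ and $v\in\BC^n$,
\[
\Re\big\langle e^{i\phi}\big(A-\zeta^{-1}\Lambda\big)v,v\big\rangle\geq-\frac{n^2\fC^2}{\delta|\zeta|^2}\,\|v\|^2 .
\]
\end{lem}

\begin{proof}
Write $v=b\one+p$ with $p\in\one^\perp$. For $1\leq k<n$, \eqref{eq:eigen} gives
\[
\Re\big(e^{i\phi}\alpha_k\big)=2n\sin(\pi k/n)\sin(\pi k/n+\phi)\geq\delta,
\]
so $\Re\langle e^{i\phi}Av,v\rangle\geq\delta\|p\|^2$. By \eqref{eq:Lambda},
\[
|\langle\Lambda v,v\rangle|=|\langle\Lambda v,p\rangle+\langle\Lambda p,b\one\rangle|\leq2n\fC\,\|p\|\,\|v\| .
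\]
The left side of the asserted inequality is therefore at least $\delta\|p\|^2-2n\fC|\zeta|^{-1}\|p\|\,\|v\|$. Now complete the square in $\|p\|$.
\end{proof}

\subsection{Conclusion}

For $M\geq0$ put $R_M(z)=y_1(z)-\sum_{m<M}a_m(\ulambda)z^{-m}$, so that
\[
K(z;\ulambda)=n^{-\frac12}\Big(\frac{2\pi}z\Big)^\kappa e^{-nz}\Bigg(\sum_{m=0}^{M-1}a_m(\ulambda)z^{-m}+R_M(z)\Bigg).
\]

\begin{thm}\label{thm:K}
Let $\vartheta>0$. There is a constant $c$, depending only on $\vartheta$ and $n$, such that
\[
R_M^{(j)}(z)\ll_{M,j,\vartheta}\fC^{2M}|z|^{-M-j}\exp\big(c\,\fC^2/|z|\big)
\]
for all $M,j\geq0$, all $\ulambda\in\BL^{n-1}$ and all $z\in\BU$ with $|\arg z|\leq\pi+\pi/n-\vartheta$.
\end{thm}

\begin{proof}
We may assume that $\vartheta<\pi/n$. Since $R_0=1+R_1$, we may also assume that $M\geq1$.

\textit{Step} 1. \textit{The ray.} Let $\phi=\pi/n-\vartheta/2$ if $\arg z\geq0$, and $\phi=-\pi/n+\vartheta/2$ otherwise. Then $|\arg z-\phi|\leq\pi-\vartheta/2$. So the ray $\zeta=z+te^{i\phi}$, $t\geq0$, lifts to a path in $\BU$ from $z$ on which $\arg\zeta\to\phi$. By the law of cosines, $|\zeta|\geq(|z|+t)\sin(\vartheta/4)$. Hence
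\begin{equation}\label{eq:ray}
\int_0^\infty|\zeta|^{-k-1}dt\ll_{k,\vartheta}|z|^{-k},\qquad k\geq1 .
\end{equation}

\textit{Step} 2. \textit{The differential inequality.} Let $r(t)=y(\zeta)-f_M(\zeta)$. Lemma \ref{lem:limit} shows that $r(t)\to0$ as $t\to\infty$, and \eqref{eq:system} gives
\[
r'(t)=e^{i\phi}\big(A-\zeta^{-1}\Lambda\big)r(t)-e^{i\phi}\,\ED f_M(\zeta).
\]
The function $\|r\|$ is locally Lipschitz. Its derivative is $\Re\langle r',r\rangle/\|r\|$ where $r\neq0$, and is zero at any zero of $r$ where it exists. By Lemma \ref{lem:key}, with $\delta=4\sin(\vartheta/2)$, we have almost everywhere
\[
\frac d{dt}\|r\|+g\,\|r\|\geq-\|\ED f_M(\zeta)\|,\qquad g(t)=\frac{n^2\fC^2}{\delta|\zeta|^2}.
\]
Multiply by the bounded function $\exp\int_0^tg$ and integrate over $[0,\infty)$. The term at infinity vanishes, and we obtain
\[
\|r(0)\|\leq\exp\Big(\int_0^\infty g\,dt\Big)\int_0^\infty\|\ED f_M(\zeta)\|\,dt\ll_{M,\vartheta}\exp\big(c\,\fC^2/|z|\big)\,\fC^{2M}|z|^{-M}
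\]
by \eqref{eq:ray} and Lemma \ref{lem:formal} (2). Now $R_M(z)$ is the first component of $r(0)+p_Mz^{-M}$, and $\|p_M\|\ll_M\fC^{2M-1}$. This proves the case $j=0$.

\textit{Step} 3. \textit{Derivatives.} Use the case $j=0$ with $\vartheta/2$ in place of $\vartheta$, and apply Cauchy's estimate on the circle of radius $|z|\sin(\vartheta/2)$ about $z$. This gives the bound for every $j$, with a larger $c$.
\end{proof}

By Theorem \ref{thm:K}, the numbers $a_m(\ulambda)$ are determined by the function $K(\,\cdot\,;\ulambda)$. They are therefore symmetric in $\ulambda$. In view of Lemma \ref{lem:formal} (1), $a_m$ is a symmetric polynomial on $\BL^{n-1}$ of degree exactly $2m$.

\begin{rem}
If $n=2$, then $K(z;\lambda,-\lambda)$ is twice the classical $K$-Bessel function of order $2\lambda$ and argument $2z$. The recursion \eqref{eq:formal} gives $a_1=\lambda^2-\frac1{16}$, and the sector is $|\arg z|\leq\frac32\pi-\vartheta$, as in the classical expansion.
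\end{rem}

\section{Connections between the various Bessel functions}\label{sec:connect}

\subsection{Bessel functions of the second kind}

Regard the $2n$-th root of unity $\xi$ as a point of $\BU$, with the conventions $-1=e^{\pi i}$, $\pm i=e^{\pm\pi i/2}$ and $\arg(-i\xi)=-\arg(i\bar\xi)=\arg\xi-\pi/2$. Define
\begin{equation}\label{eq:Jxi}
J(z;\ulambda;\xi)=\sqrt n\,\Big(\frac{-i\xi}{2\pi}\Big)^\kappa K(-i\xi z;\ulambda)=e^{in\xi z}z^{-\kappa}y_1(-i\xi z)
\end{equation}
and $B_m(\ulambda;\xi)=(-i\xi)^{-m}a_m(\ulambda)$. Thus $B_0=1$, and $B_m$ is a symmetric polynomial of degree $2m$. Part (2) below shows that these are the functions and coefficients so denoted in \cite{Qi}.

\begin{thm}\label{thm:main}
Let $M\geq1$ and $0<\vartheta<\pi/2$.

{\rm(1).} The function $J(z;\ulambda;\xi)$ solves \eqref{eq:Bessel}, and \eqref{eq:main} holds for all $z$ in the sector \eqref{eq:sector} with $|z|\geq\fC^2$. The $j$-th derivative has the formally differentiated expansion, with an error term of the same form whose implied constant also depends on $j$.

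{\rm(2).} On any open subsector of $|\arg z-\arg(i\bar\xi)|<\pi/n$, it is the only solution of \eqref{eq:Bessel} asymptotic to $e^{in\xi z}z^{-\kappa}$.
\end{thm}

\begin{proof}
The rotation in \eqref{eq:Jxi} turns \eqref{eq:scalar} into \eqref{eq:Bessel}. So (1) follows from Theorem \ref{thm:K} and the Leibniz rule.

For (2), it suffices to show that no nonzero solution of \eqref{eq:scalar} is $o(|K(z)|)$ on a ray $\arg z=\phi$ with $0<|\phi|<\pi/n$. Exactly $n$ integers $k$ satisfy $|\phi+2\pi k/n|<\pi$. For each of them $K(e^{2\pi ik/n}z)$ solves \eqref{eq:scalar}, and on the ray Theorem \ref{thm:K} gives
\[
\big|K\big(e^{2\pi ik/n}z\big)\big|\sim n^{-\frac12}(2\pi/|z|)^\kappa\exp\big(-n|z|\cos(\phi+2\pi k/n)\big).
\]
The cosines are distinct because $\phi\notin(\pi/n)\BZ$, and the largest is the one with $k=0$. A nontrivial linear combination of these $n$ solutions is thus asymptotic to its largest term, and is not $o(|K(z)|)$. In particular they are linearly independent, so every nonzero solution is such a combination.
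\end{proof}

\subsection{The Mellin--Barnes integrals}

Let $n_-$ be the number of minus signs in $\usigma$, and put $\xi(\usigma)=e^{\pi in_-/n}$ and $E(\usigma,\ulambda)=e\big(-\frac14\sum\varsigma_l\lambda_l\big)$.

\begin{thm}\label{thm:connect}
The function \eqref{eq:J} continues analytically to $\BU$. With $\xi=\xi(\usigma)$,
\begin{equation}\label{eq:connect}
J(z;\usigma,\ulambda)=E(\usigma,\ulambda)K(-i\xi z;\ulambda)=E(\usigma,\ulambda)\,n^{-\frac12}\big(2\pi i\bar\xi\big)^\kappa J(z;\ulambda;\xi).
\end{equation}
In particular, \eqref{eq:H} holds.
\end{thm}

\begin{proof}
Let $\Re s>\fR$. In the product of Euler's integrals $\int_0^\infty x_l^{s-\lambda_l}e^{-x_l}dx_l/x_l$, substitute $x_l=xe^{u_l}$ with $x>0$ and $u\in V$. Since $\prod dx_l/x_l=n\,du\,dx/x$, we get
\[
\prod_{l=1}^n\Gamma(s-\lambda_l)=n\int_0^\infty K(x)\,x^{ns}\,\frac{dx}x .
\]
Mellin inversion, a contour shift and analytic continuation yield
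\begin{equation}\label{eq:MB}
K(z)=\frac1{2\pi i}\int_{\EC}\Bigg(\prod_{l=1}^n\Gamma(s-\lambda_l)\Bigg)z^{-ns}\,ds
\end{equation}
for $|\arg z|<\pi/2$. By Stirling's formula, the integrand is $O(|s|^{n(\rho-1/2)})$ on the tails of $\EC$, locally uniformly for $|\arg z|\leq\pi/2$. As $n(\rho-\frac12)<-1$, the identity extends to this closed sector by continuity. At $z=-i\xi(\usigma)x$ we have $z^{-ns}=e\big(\frac14\sum\varsigma_ls\big)x^{-ns}$, and comparison with \eqref{eq:J} gives the first equality. The second is \eqref{eq:Jxi}.
\end{proof}

This completes the proof of the main theorem. The positive axis lies in the sector \eqref{eq:sector} for every $\xi(\usigma)$. So \eqref{eq:main} and \eqref{eq:connect} describe, for $x\geq\fC^2$, both the oscillation of the $H$-Bessel functions and the exponential decay of the $K$-Bessel functions.

\section{\texorpdfstring{$H$-Bessel functions and $K$-Bessel functions of smaller argument}{H-Bessel functions and K-Bessel functions of smaller argument}}\label{sec:HK}

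The estimates in \cite[\S5]{Qi} hold for $|z|\geq\fC$, with implied constants depending on $\fR$. Below $\fC^2$ they amount to upper bounds, which we can read off from the Mellin--Barnes integrals.

\begin{lem}\label{lem:crude}
Let $\sigma\geq\fR+1$ and $j\geq0$.

{\rm(1).} Every $K$-Bessel function satisfies $J^{(j)}(x;\usigma,\ulambda)\ll_{\sigma,j}(\fC/x)^{n\sigma+j}$ for $x>0$.

{\rm(2).} We have $e^{nz}K(z)\ll_\sigma(1+\fC/|z|)^{n\sigma}$ for $|\arg z|\leq\pi/2$.
\end{lem}

\begin{proof}
Write $\tau=\Im s$. We use Stirling's bound $\Gamma(w)\ll|w|^{\Re w-1/2}e^{-\pi|\Im w|/2}$, valid when $\Re w$ is bounded and $\max\{\Re w,|\Im w|\}\geq1$.

(1). Since both signs occur, the integrand of \eqref{eq:J} decays exponentially, and we may move $\EC$ to the line $\Re s=\sigma$. There the product over $l$ is
\[
\ll(\fC+|\tau|)^{n\sigma-n/2}\min\big\{1,e^{\pi(\fC-|\tau|)}\big\}.
\]
Each differentiation in $x$ contributes a factor $O((\fC+|\tau|)/x)$. Integration gives the bound $\fC^{1-n/2}(\fC/x)^{n\sigma+j}$.

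(2). Put $T=|z|+2\fC$. In \eqref{eq:MB} take the polygonal contour through
\[
-1-i\infty,\quad -1-iT,\quad \sigma-iT,\quad \sigma+iT,\quad -1+iT,\quad -1+i\infty .
\]
On the middle segment, $|s-\lambda_l|\ll T$ and $\Re(s-\lambda_l)\geq1$. Elsewhere, $|s-\lambda_l|\asymp|\tau|$. Moreover $\sum|\tau-\Im\lambda_l|\geq n|\tau|$. So the integrand is $\ll(T+|\tau|)^{n\Re s-n/2}|z|^{-n\Re s}$, and
\[
K(z)\ll T^{1-n/2}(T/|z|)^{n\sigma}\ll(1+\fC/|z|)^{n\sigma}.
\]
Now let $F(z)=(1+\fC/z)^{-n\sigma}e^{nz}K(z)$, and note that $|1+\fC/z|\asymp1+\fC/|z|$ for $\Re z\geq0$. For fixed $\ulambda$, $F$ is bounded on this half-plane, by the last estimate when $|z|\leq1$ and by Theorem \ref{thm:K} when $|z|\geq1$. On the imaginary axis with the origin removed, $F=O_\sigma(1)$ uniformly in $\ulambda$. By the Phragm\'en--Lindel\"of principle, the same bound holds throughout.
\end{proof}

Part (1) contains the bound $O_{\fR,M,j}((\fC/x)^M)$ for $x\gg\fC$ in \cite[\S5.2]{Qi}. For the $H$-Bessel functions, put
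\[
W^\pm(z;\ulambda)=\sqrt n\,(\pm2\pi i)^{-\kappa}e^{\mp inz}H^\pm(z;\ulambda)=z^{-\kappa}y_1(\mp iz).
\]
The following is the expansion in \cite[\S\S5.3, 5.4]{Qi}.

\begin{thm}
Let $M\geq j\geq0$. For $0\leq\pm\arg z\leq\pi$ and $|z|\geq\fC$,
\[
W^{\pm,(j)}(z;\ulambda)=\sum_{m=0}^{M-j-1}B_m(\ulambda;\pm1)\,\frac{d^j}{dz^j}z^{-m-\kappa}+O_{\fR,M}\big(\fC^{2M}|z|^{-M}\big).
\]
If $|z|\geq\fC^2$, then the error is $O_M\big(\fC^{2M-2j}|z|^{-M-\kappa}\big)$.
\end{thm}

\begin{proof}
The error is the $j$-th derivative of $z^{-\kappa}R_{M-j}(\mp iz)$, so Theorem \ref{thm:K} settles the case $|z|\geq\fC^2$.

If $\fC\leq|z|\leq\fC^2$, then $\fC^{2M}|z|^{-M}\geq1$, and every term of the sum is $O_M(\fC^{2M}|z|^{-M})$. It is thus enough to show that $v=z^{-\kappa}y$ satisfies $v^{(j)}\ll_{\fR,j}1$ for $|\arg z|\leq\pi/2$ and $|z|\geq\fC$. By \eqref{eq:K},
\[
K_l(z)=K\big(z;\ulambda-\ue_1-\dots-\ue_{l-1}+\tfrac{l-1}n\one\big).
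\]
This index lies in $\BL^{n-1}$ and differs from $\ulambda$ by at most $1$ in each component. So Lemma \ref{lem:crude} (2), with $\sigma=\fR+2$, gives the case $j=0$. The other cases follow by differentiating $v'=\big(A-z^{-1}(\Lambda+\kappa)\big)v$, since the coefficient matrix and each of its derivatives are uniformly bounded for $|z|\geq\fC$.
\end{proof}

\appendix

\section{An alternative approach to the formal integral}\label{app}

Consider
\[
I(z_1,\dots,z_n)=\int_{\BR_+^{n-1}}\Bigg(\prod_{l=1}^{n-1}t_l^{\lambda_l-\lambda_n-1}\Bigg)\exp\Bigg(-z_nt_1\cdots t_{n-1}-\sum_{l=1}^{n-1}\frac{z_l}{t_l}\Bigg)dt .
\]
Qi's formal integral is the case $z_l=-i\varsigma_lx$, in which absolute convergence fails. In \cite[\S3]{Qi} it is assigned a value by a procedure of the following kind. One inserts a finite smooth partition of unity whose members have bounded derivatives of all orders in the variables $\log t_l$. One then integrates by parts finitely many times against the factors $e^{-z_l/t_l}$ and $e^{-z_nt_1\cdots t_{n-1}}$, omitting boundary terms, so that every integral produced converges absolutely.

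\begin{prop}
Every such procedure gives the value $J(x;\usigma,\ulambda)$.
\end{prop}

\begin{proof}
Suppose first that all $z_l>0$, and let $z=\prod z_l^{1/n}$. The substitution $t_l=(z_l/z)e^{-u_l}$ gives
\begin{equation}\label{eq:I}
I(z_1,\dots,z_n)=z_1^{\lambda_1}\cdots z_n^{\lambda_n}K(z;\ulambda).
\end{equation}
By analytic continuation this holds whenever all $\Re z_l>0$. In that region the integrand decays faster than any power of the $t_l^{\pm1}$, so the partial integrations are legitimate. They express $I$ as a finite sum of integrals, with coefficients that are Laurent polynomials in the $z_l$. Each integrand depends on the $z_l$ only through the exponential, whose modulus is at most $1$.

Take $z_l=xe^{-i\varsigma_l\theta}$ and let $\theta$ increase to $\pi/2$. By dominated convergence, the sum tends to the value given by the procedure. By \eqref{eq:connect}, the right side of \eqref{eq:I} tends to $J(x;\usigma,\ulambda)$.
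\end{proof}

\end{document}
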